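# A short proof that Gaussians can be learned robustly in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diakonikolas, Kamath, Kane, Li, Moitra and Stewart proved that a Gaussian with unknown mean and covariance can be learned in polynomial time from adversarially corrupted samples, with error independent of the dimension. We give a short, complete proof. One deterministic filter estimates the mean and covariance together, reaching total variation error $O(\varepsilon\log(1/\varepsilon))$ from $O((d^2+\log(1/\tau))/\varepsilon^2)$ samples. The analysis never distinguishes inliers from outliers. It uses only that the data give about the right mass to each set $\{p>0\}$ with $p$ quadratic, which is immediate from the Vapnik–Chervonenkis theorem.

## 1. Introduction

### The theorem

Draw $n$ independent points from a Gaussian $G$ on $\mathbb R^d$. An adversary inspects them and replaces some by arbitrary points. The number replaced is either at most $\varepsilon n$ or, as in [1], a random variable that may depend on the sample and has marginal law $\mathrm{Bin}(n,\varepsilon)$. We call the result an *$\varepsilon$-corrupted sample*.

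**Theorem 1.** *There are an absolute constant $C$ and a deterministic polynomial-time algorithm with the following property. Let $G=\mathcal N(\mu,\Sigma)$ be arbitrary, with $\Sigma$ possibly singular, and let $\varepsilon,\tau\in(0,1/2]$. Given $\varepsilon$ and an $\varepsilon$-corrupted sample of size*
$$n\ge C\,\frac{d^2+\log(1/\tau)}{\varepsilon^2},$$
*the algorithm returns a Gaussian $\widehat G$ such that $d_{\rm TV}(\widehat G,G)\le C\varepsilon\log(1/\varepsilon)$ with probability at least $1-\tau$.*

This implies the main theorem of [1] (Theorem 1.2 there), which gives error $O(\varepsilon\log^{3/2}(1/\varepsilon))$ from $\widetilde O(d^2\log^5(1/\tau)/\varepsilon^2)$ samples.

We deduce Theorem 1 from a statement with no randomness and no adversary. Let $\mathcal Q$ be the space of real polynomials on $\mathbb R^d$ of degree at most two. For probability measures $P$ and $G$, put
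$$\Delta(P,G)=\sup_{p\in\mathcal Q}\,|P(p>0)-G(p>0)|.$$

**Theorem 2.** *Let $0<\varepsilon\le 10^{-7}$, and let $P$ be the empirical measure of any points $x_1,\dots,x_n\in\mathbb R^d$. If $\Delta(P,G)\le\varepsilon$ for a Gaussian $G$, then the algorithm of Section 2 returns a Gaussian $\widehat G$ with $d_{\rm TV}(\widehat G,G)=O(\varepsilon\log(1/\varepsilon))$.*

The constants in the proof are explicit but not optimized.

### Previous proofs

The original paper [1] gives two proofs, one by convex programming and one by filtering. Both estimate the covariance from differences of samples and then run a second algorithm for the mean. The sample bound, which comes from [2], rests on a uniform tail estimate for quadratic polynomials on the clean sample. That estimate is proved by splitting the spectrum dyadically and building a net for each rank [1, Appendix B.3].

The simplest route we know is that of Diakonikolas and Kane [3, 4], which achieves error $O(\varepsilon\log(1/\varepsilon))$. It first develops robust mean estimation under a *stability* condition on the clean sample. It then applies that estimator repeatedly to the matrices $XX^\top$, refining a covariance estimate, and finally estimates the mean. Faster versions appear in [5, 6]. Kothari, Manohar and Zhang [7] obtain error $\widetilde O(\varepsilon)$ from two degree-12 sum-of-squares relaxations, using the concentration lemmas of [1].

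Parts of this machinery have been streamlined. Filters are analyzed through regret bounds in [8, 9]. The paper [9] also gives a joint mean and covariance filter for a wider class of distributions, with covariance error $O(\sqrt\varepsilon)$. General stability theorems are proved by empirical-process methods in [10] and, without logarithmic losses, in [11]. The rates in Theorem 1 may well follow by combining [11] with [3, 4]. Our contribution is the proof, together with Theorem 2, which to our knowledge is new.

### What is new

| Standard route | This proof |
|---|---|
| A stability theorem, including fourth-moment bounds for the clean sample | The VC theorem and a random-sign inequality (Lemma 1) |
| Each filtering step is shown to remove more outliers than inliers | One double count over the whole run |
| Differencing, iterative covariance refinement, and a separate mean estimator | One loop and one variance comparison (Lemma 3) |

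Several ideas are borrowed.

- Filtering, testing fourth moments against a fitted Gaussian, and the principle behind Lemma 2 come from [1].
- The distance $\Delta$ comes from minimum distance estimation [12, 13]; see also [14]. Theorem 2 shows that the hypothesis behind those computationally inefficient estimators already suffices for an efficient one.
- Summing scores over the run is in the spirit of [8, 9].
- Random rounding from a sum of squares to a single direction is used in [8, 15], where a constant-factor loss is acceptable. Lemma 1(a) is of that kind.

The main new inequality is Lemma 1(b), whose leading constant is exactly $1$. This is what permits error nearly linear in $\varepsilon$.

### Notation and tools

We write $Gf=\int f\,dG$, so $Gp^2$ is the second moment of $p$ under $G$. Besides Pinsker's inequality and the usual Gaussian formulas, we use two textbook facts. We use no result from robust statistics.

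**Fact A** (VC theorem [13, Chapters 2–4]). Let $P_n$ be the empirical measure of $n$ independent points from $G$. The sets $\{p>0\}$, $p\in\mathcal Q$, have VC dimension at most $\dim\mathcal Q\le 3d^2$. Hence, for an absolute constant $C_0$, with probability at least $1-\tau$,
$$\Delta(P_n,G)\le C_0\sqrt{(d^2+\log(1/\tau))/n}.$$

**Fact B** (Gaussian moment bound [16, Chapter 5]). For every Gaussian $G$, every $p\in\mathcal Q$ and every real $k\ge2$,
$$(G|p|^k)^{1/k}\le (k-1)(Gp^2)^{1/2}.$$

## 2. The algorithm

In Sections 2–4, assume $0<\varepsilon\le10^{-7}$ and set
$$T=\lceil 3\ln(1/\varepsilon)\rceil,\qquad \delta=70\,\varepsilon T^2 .$$
Then $T\ge 49$ and $\delta\le1/50$.

> Start with the score function $s_0=0$. For $t=1,\dots,n$:
>
> 1. Let $S_t=\{i: s_{t-1}(x_i)\le 4T^2\}$. Let $W_t$ be the empirical measure of $(x_i)_{i\in S_t}$, and let $G_t$ be the Gaussian with the same mean and covariance as $W_t$.
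> 2. Look for $p_t\in\mathcal Q$ with $\ W_tp_t=0$, $\ W_tp_t^2=1\ $ and $\ G_tp_t^2<1-6\delta$.
> 3. If there is none, return $G_t$. Otherwise set $s_t=s_{t-1}+p_t^2/n$.

If some $S_t$ is empty or the loop runs out, return any Gaussian. We will see that neither happens under the hypothesis of Theorem 2. Note that $G_tp=W_tp$ for all $p\in\mathcal Q$.

**Running time.** Line 2 asks whether the quadratic form
$$p\mapsto(1-6\delta)\operatorname{Var}_{W_t}p-\operatorname{Var}_{G_t}p$$
takes a positive value on $\mathcal Q$. Its matrix in the monomial basis can be computed in $O(nd^4)$ arithmetic operations. Symmetric Gaussian elimination then finds such a $p$, or shows that there is none, in $O(d^6)$ operations. The update needs only $p_t^2=(p-W_tp)^2/\operatorname{Var}_{W_t}p$, so all operations are rational. On rational inputs the bit lengths stay polynomial, because each $p_t^2$ is computed afresh from a subset of the input.

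**The idea.** Each $p_t^2$ has average $1$ on the surviving points, but turns out to have average at most $1-3\delta$ under $G$. Points are deleted as soon as their score is large. So after $n$ rounds, even a truncated version of $s_n$ would be noticeably larger under $P$ than under $G$. Lemma 1 rules this out. The algorithm therefore stops, and Lemmas 2 and 3 show that it can stop only near $G$.

## 3. Three lemmas

Suppose $p\in\mathcal Q$ and $Gp^2\le1$. Fact B with $k=\ln(1/\varepsilon)$ gives $G|p/T|^k\le3^{-k}\le\varepsilon$. Hence
$$G\big(|p|^j\,\mathbf 1\{|p|>T\}\big)\le\varepsilon T^j\qquad(j=0,1,2).\tag{1}$$

For $b>0$, let $[y]_b=\max(-b,\min(y,b))$ denote $y$ clipped to $[-b,b]$. Then
$$[y]_b=\int_0^b\big(\mathbf 1\{y>u\}-\mathbf 1\{-y>u\}\big)\,du,\qquad [y]_b^2=\int_0^b2u\,\mathbf 1\{|y|>u\}\,du .$$
So if $\Delta(W,G)\le\eta$, every $p\in\mathcal Q$ satisfies
$$\begin{aligned}
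|W(|p|>b)-G(|p|>b)|&\le2\eta,\\
|W[p]_b-G[p]_b|&\le2\eta b,\\
|W[p]_b^2-G[p]_b^2|&\le2\eta b^2 .
\end{aligned}\tag{2}$$

The first lemma passes from single quadratics to sums of arbitrarily many squares.

**Lemma 1.** *Suppose $\Delta(P,G)\le\varepsilon$. Let $s=\sum_jp_j^2$ be a finite sum with $p_j\in\mathcal Q$ and $Gs\le1$. Then*

*(a)* $\;P(s>4T^2)\le16\varepsilon$;

*(b)* $\;P\min(s,9T^2)\le Gs+152\,\varepsilon T^2$.

*Proof.* Applying an orthogonal matrix to the vector $(p_j)_j$ does not change $s$. By diagonalizing the Gram matrix, we may therefore assume $G(p_ip_j)=0$ for $i\ne j$.

Let $q=\sum_j\sigma_jp_j$, where the $\sigma_j$ are independent uniform signs, and let $\mathbb E$ denote expectation over the signs. For every choice of signs, $q\in\mathcal Q$ and $Gq^2=Gs\le1$. So (1) and (2) give
$$P(|q|>T)\le3\varepsilon,\qquad P[q]_{7T}^2\le Gs+98\,\varepsilon T^2.\tag{3}$$
Put $\theta(x)=\Pr_\sigma(|q(x)|>T)$. By (3), $P\theta\le3\varepsilon$.

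Now fix $x$ and drop it from the notation. Then $q$ has the law of $\sum_j\sigma_ja_j$, where $a_j=|p_j(x)|$ and $\sum_ja_j^2=s$, and we identify it with this sum.

(a) We have $\mathbb Eq^2=s$ and $\mathbb Eq^4\le3s^2$. If $s>4T^2$, then by Cauchy–Schwarz
$$\tfrac34s\le s-T^2\le\mathbb E\big(q^2\mathbf 1\{|q|>T\}\big)\le s\sqrt{3\theta},$$
so $\theta\ge3/16$. Markov's inequality gives $P(s>4T^2)\le\frac{16}3P\theta\le16\varepsilon$.

(b) Let $f=[q]_{7T}$, and let $f_j$ be its value after $\sigma_j$ is flipped. The flip moves $q$ by $2a_j$. When $|q|\le T$, it therefore moves $f$ by at least $\min(2a_j,6T)$. Since $f$ is nondecreasing in $\sigma_j$,
$$\mathbb E(\sigma_jf)=\tfrac12\,\mathbb E|f-f_j|\ge(1-\theta)\min(a_j,3T).$$
The signs are orthonormal, so Bessel's inequality gives
$$\mathbb Ef^2\ge(1-\theta)^2\sum_j\min(a_j^2,9T^2)\ge(1-\theta)^2\min(s,9T^2)\ge\min(s,9T^2)-18T^2\theta .$$
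Integrate over $x\sim P$ and use (3). The total error is $(98+18\cdot3)\,\varepsilon T^2=152\,\varepsilon T^2$. ∎

The second lemma says that a measure close to $G$ cannot shrink second moments much, and can shift a mean substantially only by inflating them.

**Lemma 2.** *Let $W$ be a finitely supported probability measure with $\Delta(W,G)\le17\varepsilon$. For every $p\in\mathcal Q$,*
$$Wp^2\ \ge\ (1-\delta)\,Gp^2+\frac{(Wp-Gp)^2}{70\varepsilon}.$$

*Proof.* By homogeneity, assume $Gp^2=1$. (The case $Gp^2=0$ follows by adding a constant to $p$ and letting it tend to zero.) Write $p=c+z$ with $c=[p]_T$, and put $\kappa=35\varepsilon$. By (1) and (2),
$$W(z\ne0)\le\kappa,\qquad|Wc-Gp|\le\kappa T,\qquad Wc^2\ge1-\kappa T^2 .$$
Cauchy–Schwarz gives $(Wz)^2\le\kappa\,Wz^2$. Since $cz\ge0$, we also have $Wz^2\le Wp^2-Wc^2$. Therefore
$$(Wp-Gp)^2\le2\kappa^2T^2+2(Wz)^2\le2\kappa\,(Wp^2-1+2\kappa T^2).$$
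This is the claim, because $2\kappa=70\varepsilon$ and $2\kappa T^2=\delta$. ∎

The third lemma lets us treat the mean and covariance together.

**Lemma 3.** *Let $G$ and $G'$ be Gaussians, possibly singular.*

*(a) Every affine function $\ell$ satisfies $\operatorname{Var}_G(\ell^2)\le2(G\ell^2)^2$.*

*(b) If $G\ell^2\le\rho\,G'\ell^2$ for all affine $\ell$, then $\operatorname{Var}_Gp\le\rho^2\operatorname{Var}_{G'}p$ for all $p\in\mathcal Q$.*

*Proof.* Write $p(x)=y^\top Ay$ with $y=(1,x)$ and $A$ symmetric. Let $\mu$ be the mean of $G$. Under $G$, the vector $y$ is Gaussian with mean $\bar y=(1,\mu)$, some covariance $\Gamma$, and second moment matrix $M=\Gamma+\bar y\bar y^\top$. The usual formula for the variance of a Gaussian quadratic form reads
$$\operatorname{Var}_Gp=2\operatorname{tr}(A\Gamma A\Gamma)+4\bar y^\top A\Gamma A\bar y=2\operatorname{tr}(AMAM)-2p(\mu)^2 .$$
For $p=\ell^2$ we have $A=vv^\top$ and $\operatorname{tr}(AMAM)=(v^\top Mv)^2=(G\ell^2)^2$. This proves (a).

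For (b), define $\mu'$ and $M'$ from $G'$ in the same way. The hypothesis says $M\preceq\rho M'$. Adding a constant to $p$ changes neither variance, so assume $p(\mu')=0$. Since $AMA$ and $AM'A$ are positive semidefinite,
$$\operatorname{Var}_Gp\le2\operatorname{tr}(AMAM)\le2\rho\operatorname{tr}(AMAM')\le2\rho^2\operatorname{tr}(AM'AM')=\rho^2\operatorname{Var}_{G'}p.\qquad∎$$

## 4. Proof of Theorem 2

### Step 1: few points are deleted

We show by induction that in every round $t$ that is reached,
$$|S_t|\ge(1-16\varepsilon)n,\qquad\Delta(W_t,G)\le17\varepsilon,\qquad Gp_t^2\le1-3\delta\ \text{ if $p_t$ is found.}\tag{4}$$

The earlier rounds give $Gs_{t-1}\le(t-1)/n\le1$, so the first claim is Lemma 1(a). It implies $d_{\rm TV}(W_t,P)\le16\varepsilon$, which gives the second.

Lemma 2 now applies to $W_t$. For affine $\ell$ it gives $G_t\ell^2=W_t\ell^2\ge(1-\delta)G\ell^2$. So by Lemma 3(b),
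$$\operatorname{Var}_Gp_t\le\frac{\operatorname{Var}_{G_t}p_t}{(1-\delta)^2}\le\frac{1-6\delta}{1-2\delta}\le1-4\delta .$$
Since $W_tp_t=0$ and $W_tp_t^2=1$, Lemma 2 applied to $p_t$ gives $(Gp_t)^2\le70\varepsilon\le\delta$. Adding the two bounds proves the third claim.

### Step 2: the algorithm stops

Suppose that $p_1,\dots,p_n$ are all found. Let
$$h_i=\frac1n\sum_{t:\ i\in S_t}p_t(x_i)^2$$
be the score that point $i$ collects while it survives. Summing round by round, and using $W_tp_t^2=1$,
$$\frac1n\sum_{i=1}^nh_i=\frac1{n^2}\sum_{t=1}^n|S_t|\ge1-16\varepsilon .$$

The sets $S_t$ decrease. So if $t$ is the last round with $i\in S_t$, then
$$h_i=s_{t-1}(x_i)+p_t(x_i)^2/n\le4T^2+1,$$
because $p_t(x_i)^2\le|S_t|\le n$. Also $h_i\le s_n(x_i)$. Hence $h_i\le\min(s_n(x_i),9T^2)$.

By (4), $Gs_n\le1-3\delta$. Lemma 1(b) therefore gives
$$1-16\varepsilon\le P\min(s_n,9T^2)\le1-3\delta+152\,\varepsilon T^2=1-58\,\varepsilon T^2,$$
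a contradiction.

### Step 3: the output is accurate

Let $W=W_t$ and $\widehat G=G_t$ in the round where the algorithm stops. No $p_t$ exists, and $(1-6\delta)^{-1}\le1+7\delta$, so
$$Wp^2\le(\widehat Gp)^2+(1+7\delta)\operatorname{Var}_{\widehat G}p\qquad\text{for all }p\in\mathcal Q.\tag{5}$$

*Reduction to nonsingular $G$.* Let $\ell$ be an affine function vanishing on the support of $G$, and put $a=W\ell^2=\widehat G\ell^2$. Lemma 2, (5) and Lemma 3(a) give $a^2/(70\varepsilon)\le W\ell^4\le4a^2$, so $a=0$. Thus $W$ and $\widehat G$ live on the affine subspace that supports $G$. If that subspace is a point, we are done. Otherwise restrict to it and choose affine coordinates in which
$$G=\mathcal N(0,I),\qquad\widehat G=\mathcal N(m,K).$$

*The moments are close.* Let
$$r=\max\{\widehat Gp:\ p\in\mathcal Q,\ Gp=0,\ Gp^2=1\},$$
and let $p$ attain the maximum. For affine $\ell$, the definition of $r$ and Lemma 3(a) give
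$$\widehat G\ell^2\le G\ell^2+r\sqrt{\operatorname{Var}_G(\ell^2)}\le(1+\sqrt2\,r)\,G\ell^2 .$$
So $\operatorname{Var}_{\widehat G}p\le(1+\sqrt2\,r)^2$ by Lemma 3(b). Since $Wp=\widehat Gp=r$, Lemma 2 and (5) yield
$$1-\delta+\frac{r^2}{70\varepsilon}\ \le\ Wp^2\ \le\ r^2+(1+7\delta)(1+\sqrt2\,r)^2\ \le\ 1+7\delta+4r+4r^2 .$$
Substituting $r=70\varepsilon Tu$ turns this into $u^2\le8+4u/T+280\varepsilon u^2$, which forces $u\le4$. Hence
$$r\le280\,\varepsilon T<1/4 .$$

*From moments to total variation.* Test the definition of $r$ on $\langle v,x\rangle$ with $|v|=1$, and on $(x^\top Ax-\operatorname{tr}A)/\sqrt2$ with $A$ symmetric and $\|A\|_F=1$. This gives
$$|m|\le r,\qquad\|K+mm^\top-I\|_F\le\sqrt2\,r .$$
So $\|K-I\|_F\le2r<1/2$, and the eigenvalues $\lambda_i$ of $K$ exceed $1/2$. For $\lambda\ge1/2$ we have $\lambda-1-\ln\lambda\le(\lambda-1)^2$. Therefore
$$\mathrm{KL}(\widehat G\,\|\,G)=\tfrac12\Big(|m|^2+\sum_i(\lambda_i-1-\ln\lambda_i)\Big)\le\tfrac52r^2 .$$
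Pinsker's inequality, $d_{\rm TV}\le\sqrt{\mathrm{KL}/2}$, gives
$$d_{\rm TV}(\widehat G,G)\le2r\le560\,\varepsilon T=O(\varepsilon\log(1/\varepsilon)).\qquad∎$$

## 5. Proof of Theorem 1

If $3\varepsilon>10^{-7}$, the claimed error bound exceeds $1$ for large enough $C$, and any output will do.

Otherwise, take $C$ large. By Fact A, the empirical measure $P_n$ of the clean sample satisfies $\Delta(P_n,G)\le\varepsilon$ with probability at least $1-\tau/2$. By Hoeffding's inequality, the adversary replaces at most $2\varepsilon n$ points, except with probability at most $e^{-2\varepsilon^2n}\le\tau/2$.

Replacing at most $2\varepsilon n$ points changes the empirical mass of any set by at most $2\varepsilon$. So with probability at least $1-\tau$, the empirical measure $P$ of the corrupted sample satisfies $\Delta(P,G)\le3\varepsilon$. Apply Theorem 2 with $3\varepsilon$ in place of $\varepsilon$. ∎
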